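# A short proof of the limit theorem for Sobolev homogeneity tests on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-de-Marcos and García-Portugués recently found the null limit law of the $c$-sample Sobolev rank statistics on the circle. Their proof rests on a theorem of Chernoff–Savage type. We give a one-page proof from the central limit theorem for i.i.d. vectors and a one-line inequality for exchangeable variables, used twice. No result about rank or permutation statistics is quoted. A variant of the inequality gives the limit of the untruncated statistic under local alternatives, which those authors left open.

## 1. The theorem and its background

### Setting

Let $\Theta_1,\dots,\Theta_N$ be independent angles in $[0,2\pi)$ with continuous distribution functions. Their ranks are $R_i=\#\{j:\Theta_j\le\Theta_i\}$. The indices are split into a fixed number $c\ge2$ of samples $I_1,\dots,I_c$. Put $n_\ell=|I_\ell|$ and $p_\ell=n_\ell/N$. Throughout, as $N\to\infty$,
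$$n_\ell\to\infty,\qquad p_\ell\to\lambda_\ell\in[0,1]\qquad(\ell=1,\dots,c).$$

Fix real numbers $b_k$ with $\sum_{k\ge1}|b_k|<\infty$, and let $\phi(\cos\theta)=\sum_{k\ge1}b_k\cos k\theta$. Write $e_k(u)=e^{2\pi\mathrm iku}$. The Sobolev statistic of the $\ell$th sample is
$$
S_\ell=\frac1{n_\ell}\sum_{i,j\in I_\ell}\phi\Big(\cos\frac{2\pi(R_i-R_j)}N\Big)
=\sum_{k\ge1}b_k\Big|\frac1{\sqrt{n_\ell}}\sum_{i\in I_\ell}e_k(R_i/N)\Big|^2. \tag{1}
$$
The null hypothesis $H_0$ is that all the $\Theta_i$ have the same distribution function $F$. We write $\Rightarrow$ for convergence in law.

The main theorem of Fernández-de-Marcos and García-Portugués [FG] is the following.

**Theorem A** ([FG, Theorem 5.1]). *Suppose that all $\lambda_\ell>0$, that $|b_k|=O(k^{-1-\delta})$ for some $\delta>0$, and that $m:\mathbb R^c\to\mathbb R$ is Lipschitz. Under $H_0$,*
$$
m(S_1,\dots,S_c)\Rightarrow m\bigg(\Big(\lambda_\ell\sum_{k\ge1}\sum_{r=1}^2\frac{b_k}2\,Z_{k,r,\ell}^2\Big)_{\ell=1}^c\bigg), \tag{2}
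$$
*where the vectors $Z_{k,r}$ are independent with law $\mathcal N_c\big(0,\operatorname{diag}(1/\lambda_\ell)-\mathbf 1\mathbf 1^\top\big)$.*

### Previously known results

Beran [B69] and Schach [S] treated two samples. Mardia [M] treated $c$ samples with a single frequency. Theorem A is due to [FG], who also showed that summability of $(b_k)$ is not enough: the frequencies divisible by $N$, overlooked in [B69], can destroy the convergence. This account of the early work follows [FG].

The proof in [FG] is the only proof of Theorem A that I know of. It has four parts:

- a triangular-array Chernoff–Savage theorem (their Lemmas B.1 and B.3), whose remainder estimates are referred to Puri [P];
- a Cramér–Wold reduction and a covariance computation (Lemma B.2 and Proposition 5.1);
- a case-by-case computation of second moments (Lemma B.4);
- a truncation argument, with a separate tail estimate for the multiples of $N$.

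One could shorten the first two parts by quoting the permutation central limit theorem [WW, H61] or a Hájek representation theorem [HS, Chapter V; HHH, Section 3]. That moves the main work into the quoted theorem and leaves the other two parts in place.

### What is new

1. **A short, self-contained proof of Theorem A** (Section 2). We subtract the pooled mean from each sample mean. This removes exactly the frequencies divisible by $N$ and leaves the others unchanged. A single inequality then gives both the Gaussian approximation and a moment bound uniform in the frequency. The limiting covariance is read off from a projection matrix.
2. **The exact condition on the coefficients** (Section 3). This is an easy by-product, suggested by [FG, Remark 5.1].
3. **The limit of the full statistic under local alternatives** (Section 4). In [FG, Theorem 6.2] this is proved for finitely many frequencies, and the general case is left for future work.

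Section 5 reproves the consistency theorem, so that all three limit theorems of [FG] are covered. The proof of Theorem A uses nothing from Sections 3–5.

Comparing $R_i/N$ with $F(\Theta_i)$ in mean square, using centred weights, is Hájek's idea [H61]. Inequality (3) below is a form of the classical variance formula for sampling without replacement, and the truncation in Step 3 is standard. The contribution of Section 2 is to show that these elementary pieces prove the whole theorem.

## 2. The proof

We prove a slightly stronger statement. Let
$$\rho_N=\sum_{j\ge1}b_{jN},\qquad P=I-\sqrt\lambda\,\sqrt\lambda^{\top},$$
where $\sqrt\lambda$ is the unit vector $(\sqrt{\lambda_\ell})_{\ell\le c}$. Thus $P$ is an orthogonal projection of rank $c-1$. Let $\xi_1,\xi_2,\dots$ be independent random vectors in $\mathbb C^c$ whose $2c$ real coordinates are independent $\mathcal N(0,\frac12)$ variables.

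**Theorem 1.** *Under $H_0$, assuming only $\sum|b_k|<\infty$,*
$$
(S_\ell-n_\ell\rho_N)_{\ell=1}^c\Rightarrow X:=\Big(\sum_{k\ge1}b_k|W_{k\ell}|^2\Big)_{\ell=1}^c,\qquad W_k=P\xi_k .
$$

The series converges absolutely almost surely, since $\mathbb E|W_{k\ell}|^2=1-\lambda_\ell\le1$.

**Proof.** For $x\in\mathbb C^N$ define
$$
C_\ell(x)=\sqrt{n_\ell}\Big(\frac1{n_\ell}\sum_{i\in I_\ell}x_i-\frac1N\sum_{i=1}^Nx_i\Big)=\sum_{i=1}^Na_ix_i,
\qquad a_i=\frac{\mathbf 1_{\{i\in I_\ell\}}-p_\ell}{\sqrt{n_\ell}} .
$$
We have $\sum a_i^2=1-p_\ell$ and $\sum a_i=0$, so $\sum_{i\ne j}a_ia_j=-(1-p_\ell)$. Hence, for bounded exchangeable variables $D_1,\dots,D_N$,
$$
\mathbb E|C_\ell(D)|^2=(1-p_\ell)\big(\mathbb E|D_1|^2-\mathbb E\,D_1\overline{D_2}\big)\le2\,\mathbb E|D_1|^2. \tag{3}
$$

The variables $U_i=F(\Theta_i)$ are i.i.d. uniform on $[0,1]$, and the pairs $(U_i,R_i)$ are exchangeable. Put
$$Y_{k\ell}=C_\ell\big((e_k(R_i/N))_i\big),\qquad V_{k\ell}=C_\ell\big((e_k(U_i))_i\big).$$

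*Step 1: an exact identity.* The ranks are almost surely a permutation of $1,\dots,N$. If $N\nmid k$, then $\sum_{i=1}^N e_k(R_i/N)=0$, so the $k$th term of (1) is $b_k|Y_{k\ell}|^2$. If $N\mid k$, then every $e_k(R_i/N)$ equals $1$, so that term is $n_\ell b_k$, while $Y_{k\ell}=0$. Therefore
$$S_\ell-n_\ell\rho_N=\sum_{k\ge1}b_k|Y_{k\ell}|^2. \tag{4}$$

*Step 2: finitely many frequencies.* Given $\Theta_1$, the variable $R_1-1$ is binomial with parameters $N-1$ and $U_1$. Thus
$$\mathbb E(R_1/N-U_1)^2=N^{-2}\,\mathbb E\big[(N-1)U_1(1-U_1)+(1-U_1)^2\big]\le1/N.$$
Apply (3) to $D_i=e_k(R_i/N)-e_k(U_i)$. Since $e_k$ is $2\pi k$-Lipschitz,
$$\mathbb E|Y_{k\ell}-V_{k\ell}|^2\le2(2\pi k)^2/N\to0 .$$
By the definition of $C_\ell$,
$$
V_k=\big(I-\sqrt p\,\sqrt p^{\top}\big)\xi^N_k,\qquad\text{where}\quad \xi^N_{k\ell}=\frac1{\sqrt{n_\ell}}\sum_{i\in I_\ell}e_k(U_i). \tag{5}
$$
The functions $\sqrt2\cos2\pi ku$ and $\sqrt2\sin2\pi ku$ are orthonormal with mean zero on $[0,1]$. The i.i.d. central limit theorem, applied in each of the $c$ independent samples, gives $(\xi_k^N)_{k\le K}\Rightarrow(\xi_k)_{k\le K}$. Hence
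$$(Y_k)_{k\le K}\Rightarrow(W_k)_{k\le K}\qquad\text{for every }K. \tag{6}$$

*Step 3: the tail.* Applying (3) to $D_i=e_k(R_i/N)$ gives $\mathbb E|Y_{k\ell}|^2\le2$ for all $k$ and $N$. Let $h:\mathbb R^c\to\mathbb R$ be bounded and $1$-Lipschitz for the $\ell^1$ norm. Cut the series (4) and the series defining $X$ after $K$ terms, and apply (6) to the finite sums. This gives
$$
\limsup_{N\to\infty}\big|\mathbb E\,h\big((S_\ell-n_\ell\rho_N)_\ell\big)-\mathbb E\,h(X)\big|\le(2+1)\,c\sum_{k>K}|b_k| .
$$
Letting $K\to\infty$ completes the proof. ∎

**Proof of Theorem A.** If $|b_k|\le Bk^{-1-\delta}$, then
$$n_\ell|\rho_N|\le BN^{-\delta}\sum_{j\ge1}j^{-1-\delta}\to0.$$
So $m(S_1,\dots,S_c)\Rightarrow m(X)$ for every continuous $m$. Define real vectors $Z_{k,r}$ by
$$Z_{k,1,\ell}+\mathrm iZ_{k,2,\ell}=\sqrt{2/\lambda_\ell}\;W_{k\ell}. \tag{7}$$
They are independent and centred Gaussian, with covariance entries
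$$\frac{P_{\ell\ell'}}{\sqrt{\lambda_\ell\lambda_{\ell'}}}=\frac{\mathbf 1_{\{\ell=\ell'\}}}{\lambda_\ell}-1.$$
Thus $m(X)$ is the right side of (2). ∎

The two corollaries in [FG, Section 5] follow as well. Their centred statistic is $m((S_\ell-n_\ell\rho_N)_\ell)$, so Theorem 1 contains their Corollary 5.2. Since $P$ is a projection of rank $c-1$, the variables $2\|W_k\|^2$ are independent $\chi^2_{2(c-1)}$. The identity $\sum_\ell X_\ell=\sum_kb_k\|W_k\|^2$ then gives their Corollary 5.1. Unlike those results, Theorem 1 allows some of the $\lambda_\ell$ to be zero.

## 3. The exact condition on the coefficients

**Corollary 2.** *Under $H_0$, the following are equivalent:*

1. *$N\rho_N\to0$;*
2. *$(S_1,\dots,S_c)\Rightarrow X$;*
3. *$\sum_\ell S_\ell\Rightarrow\sum_\ell X_\ell$.*

**Proof.** The first statement implies the second by Theorem 1, and the second implies the third. Assume the third, and put $A=\sum_\ell X_\ell$. Both $\sum_\ell S_\ell$ and $\sum_\ell S_\ell-N\rho_N$ converge in law to $A$. By tightness, $N\rho_N$ is bounded. If $s$ is a subsequential limit of $N\rho_N$, then $A+s$ has the same law as $A$, so $s=0$. ∎

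The correction term is a finite sum that can be computed directly: $N\rho_N=\sum_{j=1}^N\phi(\cos(2\pi j/N))$.

## 4. Local alternatives without truncation

**Theorem 3.** *Let $f$ be a density on $[0,2\pi)$ with distribution function $F$. Suppose that the observations in the $\ell$th sample have density $f_{\ell,N}$, and that*
$$\sqrt N\,(f_{\ell,N}-f)\to g_\ell\quad\text{in }L^1\qquad(\ell=1,\dots,c).$$
*Then the conclusion of Theorem 1 holds with*
$$W_k=P(\xi_k+\gamma_k),\qquad\gamma_{k\ell}=\sqrt{\lambda_\ell}\int_0^{2\pi}e_k(F(\theta))\,g_\ell(\theta)\,d\theta .$$

Local power of quadratic rank tests is a classical subject; see [B75]. The usual tool for local alternatives is contiguity [HS], which we do not assume. For example, $g_\ell$ may be nonzero where $f$ vanishes.

Exchangeability entered Section 2 only through (3). The following lemma replaces that inequality.

**Lemma 4.** *Let $N\ge4$, and let $\Theta_1,\dots,\Theta_N$ be independent with densities $q_i$ satisfying $\|q_i-q_j\|_1\le\tau$. Let $D_i=d(\Theta_i,R_i)$, where $d$ is a bounded measurable complex function. Suppose that*
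$$\mathbb E\big[\,|D_i|^2\mid(\Theta_j)_{j\in J}\big]\le\sigma^2\quad\text{a.s., whenever }|J|=4\text{ and }i\in J.$$
*Then $\mathbb E|C_\ell(D)|^2\le4\sigma^2(1+n_\ell\tau^2)$.*

**Proof.** Write $n=n_\ell$. Then
$$C_\ell(D)=\frac1{N\sqrt n}\sum_{i\in I_\ell,\;j\notin I_\ell}(D_i-D_j).$$
So $nN^2\,\mathbb E|C_\ell(D)|^2$ is the sum of the terms
$$
E_{iji'j'}=\mathbb E\big[(D_i-D_j)\overline{(D_{i'}-D_{j'})}\,\big],\qquad i,i'\in I_\ell,\quad j,j'\notin I_\ell .
$$
At most $nN^2$ terms have $i=i'$ or $j=j'$. By Cauchy–Schwarz, each has modulus at most $4\sigma^2$.

In each of the other terms, of which there are at most $n^2N^2$, the four indices are distinct. Fix $(\Theta_i,\Theta_j,\Theta_{i'},\Theta_{j'})=(x,y,x',y')$. Let $G(x,y,x',y')$ be the expectation of the product over the remaining observations. By conditional Cauchy–Schwarz, $|G|\le4\sigma^2$ almost everywhere for the law of these four observations.

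Swapping $x$ and $y$ interchanges $D_i$ and $D_j$ and leaves $D_{i'}$ and $D_{j'}$ unchanged. So this swap changes the sign of $G$. The same holds for swapping $x'$ and $y'$. Averaging over the two swaps gives
$$
E_{iji'j'}=\frac14\int G\cdot(q_i\otimes q_j-q_j\otimes q_i)\otimes(q_{i'}\otimes q_{j'}-q_{j'}\otimes q_{i'}).
$$
Since $|G|$ is invariant under the swaps, the bound $|G|\le4\sigma^2$ holds almost everywhere for each of the four product densities appearing here. Each bracket has $L^1$ norm at most $2\tau$, because
$$q_i\otimes q_j-q_j\otimes q_i=(q_i-q_j)\otimes q_j+q_j\otimes(q_j-q_i).$$
Hence $|E_{iji'j'}|\le4\sigma^2\tau^2$. Summing the two kinds of terms proves the lemma. ∎

**Proof of Theorem 3.** Keep the notation of Section 2, including $U_i=F(\Theta_i)$. The identities (4) and (5) still hold. Let
$$\varepsilon_N=\max_\ell\|f_{\ell,N}-f\|_1=O(N^{-1/2}).$$
We apply Lemma 4 twice with $\tau=2\varepsilon_N$, so that $n_\ell\tau^2$ is bounded.

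First take $D_i=e_k(R_i/N)$ and $\sigma=1$. This gives $\sup_{k,N}\mathbb E|Y_{k\ell}|^2<\infty$.

Next take $D_i=e_k(R_i/N)-e_k(U_i)$. Condition on four observations, one of which is $\Theta_i$. Then $R_i$ is a constant in $[0,4]$ plus a sum of $N-4$ independent indicators, each with mean within $\varepsilon_N$ of $U_i$. Bounding the conditional bias and variance of $R_i/N$, we may take
$$\sigma^2=(2\pi k)^2\Big(\big(\varepsilon_N+\tfrac4N\big)^2+\tfrac1{4N}\Big).$$
Thus $\mathbb E|Y_{k\ell}-V_{k\ell}|^2\to0$ for each fixed $k$.

It remains to find the limit of $\xi^N_k$. Since $\int e_k(F)f=0$,
$$\mathbb E\,\xi^N_{k\ell}=\sqrt{p_\ell}\int e_k(F)\,\sqrt N(f_{\ell,N}-f)\to\gamma_{k\ell}.$$
Regard $(e_k(U_i))_{k\le K}$ as a vector in $\mathbb R^{2K}$. These vectors are bounded and independent. Their covariance matrices converge to the null covariance matrix, because $\varepsilon_N\to0$. The Lindeberg central limit theorem therefore gives $(\xi_k^N)_{k\le K}\Rightarrow(\xi_k+\gamma_k)_{k\le K}$. By (5), the convergence (6) holds with the new $W_k$.

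Finally, $|\gamma_{k\ell}|\le\|g_\ell\|_1$, so $\sup_k\mathbb E|W_{k\ell}|^2<\infty$. Step 3 now applies with a different constant. ∎

### The shift model

In [FG] the local alternatives are $f_{\ell,N}(\theta)=f(\theta+t_\ell/\sqrt N)$, with $f$ periodic and $C^1$. For us it suffices that $f$ be periodic and absolutely continuous. By continuity of translation in $L^1$,
$$\sqrt N(f_{\ell,N}-f)=t_\ell\int_0^1f'\big(\cdot+st_\ell/\sqrt N\big)\,ds\to t_\ell f'\quad\text{in }L^1.$$

Let $\bar t=\sum_\ell\lambda_\ell t_\ell$. Define real numbers $\beta_{k,r}$ by
$$
\beta_{k,1}+\mathrm i\beta_{k,2}=-\sqrt2\int_0^{2\pi}e_k(F)f'=2\sqrt2\,\pi\mathrm ik\int_0^{2\pi}e_k(F)f^2,
$$
where the second equality is integration by parts. These are the constants of [FG, Proposition 6.1]. Since
$$(P\gamma_k)_\ell=\sqrt{\lambda_\ell}\,(t_\ell-\bar t\,)\int_0^{2\pi} e_k(F)f',$$
Theorem 3 and (7) give the following.

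**Corollary 5.** *In the shift model, suppose that all $\lambda_\ell>0$, that $N\rho_N\to0$, and that $m$ is continuous. Then (2) holds with independent Gaussian vectors $Z_{k,r}$ that have the same covariance as before and have means*
$$\mathbb E\,Z_{k,r,\ell}=\beta_{k,r}(\bar t-t_\ell).$$

Theorem 6.2 of [FG] is the case in which $b_k=0$ for all $k>K$. Corollary 5 includes the case $K=\infty$ left open there.

## 5. Fixed alternatives

For completeness we reprove [FG, Theorem 6.1 and Corollary 6.1]. Let the $\ell$th sample be an initial segment of an i.i.d. sequence with continuous distribution function $F_\ell$. Assume that all $\lambda_\ell>0$, and put $H=\sum_\ell\lambda_\ell F_\ell$.

By the Glivenko–Cantelli theorem, $\max_i|R_i/N-H(\Theta_i)|\to0$ almost surely. With the strong law of large numbers, this gives
$$\frac1{n_\ell}\sum_{i\in I_\ell}e_k(R_i/N)\to\int e_k(H)\,dF_\ell\quad\text{for all }k,\text{ almost surely}.$$
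These averages have modulus at most $1$. Dominated convergence in (1) yields
$$\frac{S_\ell}N\to x_\ell:=\lambda_\ell\sum_{k\ge1}b_k\Big|\int e_k(H)\,dF_\ell\Big|^2\quad\text{almost surely}.$$
If $m$ is Lipschitz and $m(Nx)/N\to m_\infty(x)$, it follows that $m(S_1,\dots,S_c)/N\to m_\infty(x)$ almost surely. This is their Theorem 6.1.

Now suppose that all $b_k>0$, and let $\Theta\sim F_\ell$. Since $dF_\ell\ll dH$, the variable $H(\Theta)$ has no atoms, and $F_\ell(\theta)=\mathbb P(H(\Theta)\le H(\theta))$. If $x_\ell=0$, then all nontrivial Fourier coefficients of $H(\Theta)$ vanish. So $H(\Theta)$ is uniform and $F_\ell=H$.

Because $\sum_\ell\lambda_\ell(F_\ell-H)=0$, under any alternative at least two of the $F_\ell$ differ from $H$. Hence at least two of the $x_\ell$ are positive. Condition (M3) of [FG] says that $m_\infty(x)>0$ for such $x$. Thus $m(S_1,\dots,S_c)\to\infty$ almost surely, and the test is consistent.
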